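\documentclass[reqno,12pt]{amsart}

\usepackage{amsmath,amssymb,enumerate}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{rems}[thm]{Remarks}
\newtheorem{example}[thm]{Example}
\newtheorem{defin}[thm]{Definition}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\De}{\Delta}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\vp}{\varphi}
\newcommand{\bA}{{\mathbb A}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bG}{{\mathbb G}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bT}{{\mathbb T}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\Gb}{\overline{G}}
\newcommand{\tr}{\operatorname{tr}}
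\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Av}{\mathop{\mathrm{Av}}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title[Characters of algebraic groups]{Characters of algebraic groups over infinite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a connected linear algebraic group over an infinite field $k$, and let $\Ga\subset G(k)$ be generated by the $k$-points of all split unipotent subgroups and of one split torus, possibly trivial. We determine the characters of the discrete group $\Ga$, that is, its extreme normalized positive definite class functions. Each of them is an invariant one-dimensional character of a normal subgroup, extended by zero, and we say exactly which of these occur.

For groups generated by unipotent elements over number fields, the characters were found by Bekka and Francini, who left the case of positive characteristic open. Our theorem holds in every characteristic. It applies to $G(k)$ for every connected $G$ when $k$ is algebraically closed. We deduce a classification of invariant measures on the duals of rational representations, and a dichotomy for character values over large finite fields.
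\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

A \emph{trace} on a discrete group $\Ga$ is a positive definite class function with value $1$ at the identity, and a \emph{character} is an extreme trace. If $\Ga$ is finite, these are the usual irreducible characters divided by their degrees. In general they classify the finite factor representations of $\Ga$ \cite{thoma}. This article determines them for groups of rational points of algebraic groups over infinite fields.

\medbreak

The problem goes back to Kirillov \cite{kirillov}, who solved it for $GL_n(k)$. The group $SL_2(k)$ was treated by Peterson and Thom \cite{peterson-thom}. Bekka \cite{bekka} treated the subgroup $G(k)^+$ of an isotropic simple group over any infinite field. At the other extreme, unipotent groups in characteristic $0$ are covered by the work of Carey and Moran \cite{carey-moran} and of Corwin and Johnston \cite{corwin-johnston}, which builds on Howe's \cite{howe}.

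\medbreak

For groups that are neither reductive nor unipotent, the most general result known to us is due to Bekka and Francini \cite{bekka-francini}. They classify the characters of $G(k)$ when $k$ is a number field and $G(k)$ is generated by unipotent one-parameter subgroups. Their proof uses a Levi decomposition, the exponential map, and Ratner's measure rigidity theorem. They point out that these tools are not available in positive characteristic, and they leave that case open.

\medbreak

We settle the problem over every infinite field (Theorem \ref{t:main}). No assumption is made on the characteristic, on the existence of Levi factors, or on the field of definition of the unipotent radical. We also allow split tori among the generators, so that, for instance, all parabolic subgroups of split groups are included. The answer is uniform: a character vanishes outside the normal subgroup on which it has absolute value $1$.

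\medbreak

The proof has a parallel in Boyarchenko's work \cite{boyarchenko} on unipotent groups over finite fields, which rests on \cite{foundations}. There the theory is reduced to the \emph{Heisenberg case}, in which the relevant idempotent is a multiplicative local system on a normal subgroup, extended by zero. After passing to a pure inner form, every minimal idempotent is induced from a Heisenberg idempotent $e'$ on a subgroup $G'$. The induction is controlled by the Mackey condition $e'*\delta_x*e'=0$ for $x\notin G'$.

\medbreak

We work with idempotents in a finite von Neumann algebra in place of sheaves. An analogue of the Mackey condition then produces mutually orthogonal conjugates of an idempotent, one for each coset. A finite trace leaves no room for infinitely many of them. So one expects that over an infinite field only the Heisenberg case survives, and this is what we prove.

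\medbreak

The main difficulty is to exclude stabilizers of finite index. In characteristic $p$ the additive group of $k$ has many subgroups of finite index, and the kernel of a character need not be algebraic. As in \cite{boyarchenko}, an inductive argument becomes possible only in a larger class of groups. Here it consists of the abstract subgroups of unipotent groups that are swept out by polynomial maps. Lemma \ref{l:finite-rank} shows that their commutator pairings still behave like those of connected groups.

\medbreak

Three standard devices are borrowed from elsewhere: the vanishing of a trace on an element with many orthogonal conjugates (see \cite{bekka,peterson-thom}), van der Corput's inequality, and Leibman's differences of maps to nilpotent groups \cite{leibman}. For vector groups, averages like those in \S\ref{s:families} were studied in \cite{larick,blm}. The organization of the article is described at the end of \S\ref{s:general}.

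\subsection*{Notation} Throughout, $k$ is an infinite field. Algebraic groups, their subgroups and their cocharacters are defined over $k$, and groups of $k$-points carry the discrete topology. A unipotent group is \emph{split} if it is an iterated extension of copies of $\bG_a$. Such a group is an affine space as a variety, and a surjective homomorphism with split unipotent kernel is surjective on $k$-points.

We write $\bT$ for the circle group and $[g,h]=g^{-1}h^{-1}gh$. For a subgroup $H$, we let $[g,H]$ be the subgroup generated by the $[g,h]$ with $h\in H$. It is normalized by $H$. The symbol $\Av_{x\in\cF}$ denotes the average over a finite set $\cF$.

\section{The unipotent case}\label{s:unipotent}

We begin with the basic definitions and with the statement of our result for unipotent groups.

\subsection{Recollections on traces}\label{ss:traces}
A reference for this subsection is \cite{bekka-harpe}. Every trace $\vp$ on a group $\Ga$ has the form $\vp=\tr\circ\,\pi$. Here $\pi$ is a homomorphism from $\Ga$ to the unitary group of a von Neumann algebra $M=\pi(\Ga)''$, and $\tr$ is a faithful normal tracial state on $M$. We put $\norm{y}_2=\tr(y^*y)^{1/2}$ and $K=\Ker\pi=\{g:\vp(g)=1\}$.

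The trace $\vp$ is a character if and only if $M$ is a factor. In that case
\begin{equation}\label{e:projective-kernel}
\abs{\vp(g)}=1\iff \pi(g)\text{ is a scalar}\iff [g,\Ga]\subset K.
\end{equation}
The traces form a compact convex set. If $\Ga$ is countable, every trace is an integral of characters against a probability measure.

If $g_x$ ($x\in\cF$) are finitely many conjugates of $g$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{e:orthogonality}
\abs{\vp(g)}^2\leq\Bigl\lVert\Av_{x\in\cF}\pi(g_x)\Bigr\rVert_2^2=\Av_{x,x'\in\cF}\vp(g_x^{-1}g_{x'}).
\end{equation}

\subsection{Idempotents}\label{ss:idempotents}
For a subgroup $H\subset\Ga$, let $e_H\in M$ be the projection onto the vectors fixed by $\pi(H)$. We use the following standard facts.
\begin{enumerate}[({E}1)]
\item The projection $e_H$ lies in the $\norm{\cdot}_2$-closed convex hull of $\pi(H)$. If $m$ is a left invariant mean on $H$, then $e_H=\int\pi(h)\,dm(h)$ in the weak sense.
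\item The subgroup generated by $H$ and $H'$ has idempotent $e_H\wedge e_{H'}$. If $H$ is a directed union of subgroups $H_i$, then $e_{H_i}$ decreases to $e_H$.
\item We have $\pi(g)e_H\pi(g)^{-1}=e_{gHg^{-1}}$. So if $\vp$ is a character and $H$ is normal, then $e_H=1$ when $H\subset K$, and $e_H=0$ otherwise.
\end{enumerate}

\subsection{Heisenberg pairs}

\begin{defin}\label{d:heisenberg}
A \emph{Heisenberg pair} for a group $\Ga$ is a pair $(N,\chi)$, where $N\subset\Ga$ is a normal subgroup and $\chi:N\to\bT$ is a $\Ga$-invariant homomorphism, such that every $g\in\Ga$ with $[g,\Ga]\subset\Ker\chi$ lies in $N$. We write $\vp_{N,\chi}$ for the extension of $\chi$ by zero to $\Ga$.
\end{defin}

Equivalently, $N/\Ker\chi$ is the whole center of $\Ga/\Ker\chi$. The function $\vp_{N,\chi}$ is a trace, since it is a class function and a matrix coefficient of the representation induced from $\chi$.

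\begin{thm}\label{t:unipotent}
Let $G$ be a split unipotent group over $k$. The characters of $G(k)$ are exactly the functions $\vp_{N,\chi}$ attached to Heisenberg pairs.
\end{thm}

This is contained in Theorem \ref{t:main} below. In characteristic $p$ the subgroup $N$ need not be algebraic.

\begin{example}
Let $k$ be imperfect of characteristic $p$, and let $G=\bA^3$ with the law
\[
(x,y,z)(x',y',z')=(x+x',\,y+y',\,z+z'+x^py').
\]
Choose a nontrivial homomorphism $\psi:k\to\bT$ that is trivial on $k^p$. Put $Y=\{y:\psi(k^py)=1\}$ and $N=0\times Y\times k$. Then $N$ and $\chi(0,y,z)=\psi(z)$ form a Heisenberg pair, and $k^p\subset Y\neq k$.
\end{example}

\section{The general case}\label{s:general}

\subsection{The group $G(k)^+$}\label{ss:plus}
Let $G$ be a smooth connected affine group over $k$. We write $R$ for its largest split unipotent normal subgroup, and $\Gb=G/R$. A cocharacter $\la:\bG_m\to G$ defines the split unipotent subgroup
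\[
U(\la)=\bigl\{g:\lim_{x\to0}\la(x)g\la(x)^{-1}=1\bigr\}.
\]
Let $G(k)^+$ be the normal subgroup of $G(k)$ generated by $R(k)$ and all the groups $U(\la)(k)$. It contains the $k$-points of every split unipotent subgroup of $G$ \cite[Thm.~C.3.8]{cgp}. In characteristic $0$ it is the subgroup generated by the unipotent elements.

\subsection{The main result}

\begin{thm}\label{t:main}
Let $G$ be a smooth connected affine group over an infinite field $k$. Let $T\subset G$ be a split torus, possibly trivial, and put $\Ga=G(k)^+\,T(k)$.
\begin{enumerate}[$($a$)$]
\item If $\vp$ is a character of $\Ga$, then $\abs{\vp(g)}\in\{0,1\}$ for all $g\in\Ga$.
\item The map $(N,\chi)\mapsto\vp_{N,\chi}$ is a bijection from the set of Heisenberg pairs for $\Ga$ onto the set of characters of $\Ga$.
\end{enumerate}
\end{thm}

\begin{rems}\label{r:scope}
\begin{enumerate}[(1)]
\item Taking $T=1$, we obtain the characters of $G(k)$ whenever this group is generated by unipotent one-parameter subgroups. For $k$ of positive characteristic this is the case left open in \cite{bekka-francini}.
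\item Suppose that $k$ is perfect and that $T$ is a split maximal torus. Then $\Gb$ is a split reductive group, and $\Ga=G(k)$. In particular, the theorem applies to every connected linear algebraic group over an algebraically closed field.
\end{enumerate}
\end{rems}

\subsection{Two consequences}
In \cite{bekka-francini}, characters are classified by means of a theorem on invariant measures. We obtain such a theorem as a corollary.

\begin{cor}\label{c:measures}
Let $\Ga$ be as in Theorem \ref{t:main}, and let $E$ be a finite dimensional rational representation of $G$. Let $X$ be the Pontryagin dual of the discrete group $E(k)$. Then every ergodic $\Ga$-invariant Radon probability measure on $X$ is the Haar measure on a coset of a $\Ga$-stable closed subgroup.
\end{cor}

When $k$ is a global function field, $X$ is the quotient of the adelic points of $E^*$ by $E^*(k)$. For $k^\times$ acting on a sum of two lines, related joinings were studied by Bj\"orklund and Fish \cite{bjorklund-fish}.

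\begin{rem}
The torus $T$ cannot be allowed to be anisotropic. Take $k=\bR$ and let $SO_2(\bR)$ act on $\bR^2$. Arc length on a circle in $\bR^2\subset X$ is an ergodic measure, and its Fourier transform is a Bessel function. The argument of \S\ref{ss:proof-measures} extends that function to a character of $SO_2(\bR)\ltimes\bR^2$, and this character violates Theorem \ref{t:main}(a).
\end{rem}

The second consequence returns to finite fields. It says that normalized irreducible characters are asymptotically of Heisenberg form.

\begin{cor}\label{c:finite}
Let $\cG$ be a smooth affine group scheme with connected fibers over a commutative ring $A$. Assume that $\cG$ contains a split torus that is maximal in every geometric fiber. For every $\epsilon>0$ there exists $q_0$ with the following property. If $F$ is a finite field over $A$ with $\abs{F}\geq q_0$, if $\theta$ is an irreducible complex character of $\cG(F)$, and if $g\in\cG(F)$, then
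\[
\abs{\theta(g)}=\theta(1)\qquad\text{or}\qquad\abs{\theta(g)}\leq\epsilon\,\theta(1).
\]
\end{cor}

This applies in particular to the connected unipotent groups of \cite{boyarchenko}. For finite groups of Lie type, Gluck \cite{gluck} proved a bound of order $\abs{F}^{-1/2}$. Our argument gives no rate.

\medbreak

The rest of the article is organized as follows. In \S\ref{s:families} we prove an ergodic theorem for polynomial maps to unipotent groups. In \S\ref{s:roots} we recall the structure theory of $G$ and compute the idempotents of root groups. The results stated above are proved in \S\ref{s:proofs}. Some routine verifications about algebraic groups are collected in the Appendix.

\section{Polynomial families}\label{s:families}

\subsection{Differences}
Let $UT$ be the group of upper unitriangular matrices of some fixed size. Choose a central series $UT=F_0\supset F_1\supset\dots\supset F_s=1$ of algebraic subgroups with $F_l/F_{l+1}\cong\bG_a$.

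A \emph{family} is a polynomial map $f:k^n\to UT(k)$. Every unipotent group embeds in some $UT$, so a morphism from an affine space to a unipotent group can be viewed as a family. If $f$ is not identically $1$, its \emph{level} is the largest $l$ with $f(k^n)\subset F_l(k)$. Its \emph{leading polynomial} is the resulting map $k^n\to F_l/F_{l+1}=\bG_a$. For $h\in k^n$, put
\[
\partial_hf(x)=f(x)^{-1}f(x+h),\qquad \partial'_hf(x)=f(x+h)f(x)^{-1}.
\]

\begin{lem}\label{l:differences}
For every family $f$ there exists $d$ such that $\partial_{h_1}\cdots\partial_{h_d}f=1$ and $\partial'_{h_1}\cdots\partial'_{h_d}f=1$ for all $h_1,\dots,h_d$.
\end{lem}

\begin{proof}
Treat the coordinates of the $h_i$ as indeterminates. A difference operator replaces the leading polynomial $P(x)$ by $P(x+h)-P(x)$, which is zero or has smaller degree in $x$. So the level rises after finitely many steps, and there are finitely many levels.
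\end{proof}

\subsection{Phases}
Let $\La\subset UT(k)$ be an arbitrary subgroup, $\chi:\La\to\bT$ a homomorphism, and $f$ a family with values in $\La$. We call the function $\chi\circ f$ a \emph{phase}. For fixed $\La$ and $\chi$, phases are stable under products, inverses and polynomial substitutions.

\begin{lem}\label{l:finite-rank}
Let $\be:k\times k\to\bT$ be a phase that is a homomorphism in each variable. If there are only finitely many distinct functions $\be(x,\cdot)$, then $\be=1$.
\end{lem}

\begin{proof}
Call the functions $\be(x,\cdot)$ the rows of $\be$. They form a finite group, so there are also only finitely many columns $\be(\cdot,y)$.

Suppose that the lemma fails for some $\La$ and $\chi$. Among the counterexamples $\be=\chi\circ f$, choose one for which the level of $f$ is largest. Subject to this, let the leading polynomial have as few monomials as possible. Let $x^iy^j$ be one of these monomials, and choose a nonzero $(a,b)\in\bZ^2$ with $ai+bj=0$. For $c\in k^\times$ put
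\[
f_c(x,y)=f(x,y)^{-1}f(c^ax,c^by).
\]
The phase $\chi\circ f_c$ is again a homomorphism in each variable, with finitely many rows. Moreover, either $f_c=1$, or $f_c$ has larger level than $f$, or it has the same level and fewer leading monomials. Hence $\chi\circ f_c=1$, that is,
\[
\be(c^ax,c^by)=\be(x,y)\qquad\text{for all }c\in k^\times.
\]

By symmetry we may assume that $b\neq0$. Then the finite set of rows is stable under the substitutions $y\mapsto c^by$. But if $\psi:k\to\bT$ is a nontrivial homomorphism, the functions $y\mapsto\psi(ty)$, $t\in k^\times$, are pairwise distinct. Since $c^b$ takes infinitely many values, all rows are trivial. This is a contradiction.
\end{proof}

\textbf{In the next three propositions we assume that $k$ is countable.} F\o lner sequences are taken in the additive group $k^n$.

\begin{prop}\label{p:dichotomy}
Let $F$ be a nonconstant phase on $k^n$. Then $\Av_{x\in\cF_j}F(x)\to0$ for every F\o lner sequence $(\cF_j)$.
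\end{prop}

\begin{proof}
By Lemma \ref{l:differences} there is a least $d$ such that all $(d+1)$-fold differences of $F$ are trivial. We call $d$ the degree of $F$ and argue by induction on it. If $d=1$, then $F$ is a constant times a nontrivial homomorphism, and the assertion is clear.

Let $d\geq2$. The function $B(h_1,\dots,h_d)=\partial_{h_1}\cdots\partial_{h_d}F(0)$ is a nontrivial phase. It is symmetric and is a homomorphism in each variable. Let $D\subset k^n$ be the subgroup of all $h$ with $B(h,\cdot,\dots,\cdot)=1$. Choose $h_1,\dots,h_d$ with $B(h_1,\dots,h_d)\neq1$. If $D$ had finite index, the phase
\[
\be(x,y)=B(xh_1,yh_2,h_3,\dots,h_d)
\]
would contradict Lemma \ref{l:finite-rank}. So $D$ has infinite index.

For $h\notin D$, the phase $\partial_hF$ has degree $d-1\geq1$, so its averages along any F\o lner sequence tend to $0$. Take $t_1,\dots,t_r\in k^n$ pairwise incongruent modulo $D$. Then
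\[
\limsup_j\Bigl\lvert\Av_{x\in\cF_j}F(x)\Bigr\rvert^2\leq\limsup_j\Av_{x\in\cF_j}\Bigl\lvert\frac1r\sum_{i=1}^rF(x+t_i)\Bigr\rvert^2=\frac1r,
\]
and $r$ is arbitrary.
\end{proof}

\subsection{Polynomially connected groups}

\begin{defin}
A subgroup $\La\subset UT(k)$ is \emph{polynomially connected} if each of its elements is a value of some family $h$ with values in $\La$ and with $h(0)=1$.
\end{defin}

If $f(0)=1$, the subgroup generated by the values of $f$ is polynomially connected. Indeed, one can use the families $f(x_1)^{\pm1}\cdots f(x_r)^{\pm1}$.

Given a normal subgroup $K\subset\La$, let $K=Z_0\subset Z_1\subset Z_2\subset\cdots$ be the preimages of the terms of the upper central series of $\La/K$. This chain reaches $\La$, because $\La$ is nilpotent.

\begin{prop}\label{p:density}
Let $\La$ be polynomially connected and let $K\subset\La$ be any normal subgroup. Let $f$ be a family with values in $\La$, not all of them in $Z_1$. Then the set $\{x:f(x)\in Z_1\}$ has density zero along every F\o lner sequence.
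\end{prop}

\begin{proof}
Let $i\geq2$ be minimal with $f(k^n)\subset Z_i$. There exist a point $x_0$ and elements $g_1,\dots,g_{i-1}\in\La$ such that
\[
z=[\cdots[f(x_0),g_1],\dots,g_{i-1}]\in Z_1\setminus K.
\]
Choose families $h_l$ in $\La$ with $h_l(0)=1$ that take the values $g_l$. Choose also a homomorphism $\chi:Z_1/K\to\bT$ with $\chi(z)\neq1$. Then
\[
F(x,y)=\chi\bigl([\cdots[f(x),h_1(y_1)],\dots,h_{i-1}(y_{i-1})]\bigr)
\]
is a nonconstant phase with $F(x,0)=1$. The set $Y=\{x:F(x,\cdot)=1\}$ contains every $x$ with $f(x)\in Z_1$.

By Proposition \ref{p:dichotomy}, for fixed $x$ the F\o lner averages of $F(x,\cdot)$ tend to the value $1_Y(x)$ of the indicator function of $Y$. So, given a F\o lner sequence $(\cF_j)$ in the variable $x$, we can choose a F\o lner sequence $(\cF'_j)$ in the variable $y$ such that
\[
\Bigl\lvert\Av_{y\in\cF'_j}F(x,y)-1_Y(x)\Bigr\rvert\leq1/j\qquad\text{for all }x\in\cF_j.
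\]
The sets $\cF_j\times\cF'_j$ form a F\o lner sequence, so the averages of $F$ over them tend to $0$. Hence $Y$ has density zero along $(\cF_j)$.
\end{proof}

\begin{prop}\label{p:nilpotent}
Let $\psi$ be a character of a polynomially connected group $\La$, and let $K$ be its kernel. Then $\psi$ vanishes outside $Z_1$.
\end{prop}

\begin{proof}
If $g\in Z_2\setminus Z_1$, choose $h$ with $[g,h]\notin K$. By \eqref{e:projective-kernel}, the element $[g,h]$ acts by a scalar $c\neq1$. Thus $\psi(g)=\psi(g[g,h])=c\,\psi(g)$, and $\psi(g)=0$.

Now let $i\geq2$, assume that $\psi$ vanishes on $Z_i\setminus Z_1$, and let $g\in Z_{i+1}\setminus Z_i$. Since $g\notin Z_2$, there is a family $h$ in $\La$ with $h(0)=1$ such that $[g,h(y)]\notin Z_1$ for some $y$. Put $g_y=h(y)^{-1}gh(y)$. The family $(y,y')\mapsto g_y^{-1}g_{y'}$ has values in $Z_i$, not all of them in $Z_1$. By Proposition \ref{p:density}, we have $\psi(g_y^{-1}g_{y'})=0$ outside a set of density zero. Now \eqref{e:orthogonality} gives $\psi(g)=0$.
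\end{proof}

\subsection{An ergodic theorem} We drop the assumption that $k$ is countable.

\begin{thm}\label{t:ergodic}
Let $f:k^n\to UT(k)$ be a family with $f(0)=1$, and let $\La$ be the group generated by its values. Let $\pi$ be a unitary representation of $\La$ in a von Neumann algebra with a faithful normal tracial state $\tr$. Then $e_\La$ lies in the $\norm{\cdot}_2$-closed convex hull of $\{\pi(f(x)):x\in(k^\times)^n\}$.
\end{thm}

\begin{proof}
The field $k$ is the directed union of its countably infinite subfields containing the coefficients of $f$. By (E2) we may therefore assume that $k$ is countable. The coordinate hyperplanes are subgroups of infinite index, so they have density zero. Hence it suffices to show that
\[
A_j=\Av_{x\in\cF_j}\pi(f(x))
\]
converges to $e_\La$ for a F\o lner sequence $(\cF_j)$. The projection $e_\La$ commutes with $\pi(\La)$, and $A_je_\La=e_\La$. So we may cut by $1-e_\La$ and assume that $e_\La=0$.

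Write $\tr\circ\,\pi=\int\psi\,d\nu(\psi)$, where $\nu$ is a probability measure on the characters of $\La$. Every convex combination $y$ of elements of $\pi(\La)$ satisfies $\norm{y}_2^2\geq\nu(\{1\})$. By (E1), the trivial character therefore has measure zero. We have
\[
\norm{A_j}_2^2=\int\Av_{x,x'\in\cF_j}\psi\bigl(f(x)^{-1}f(x')\bigr)\,d\nu(\psi).
\]
By dominated convergence, it remains to show that the integrand tends to $0$ for each $\psi\neq1$.

If $\psi$ is a homomorphism, then $\psi\circ f$ is a nonconstant phase, and Proposition \ref{p:dichotomy} applies. Otherwise the subgroup $Z_1$ attached to the kernel of $\psi$ is proper. Then the family $f(x)^{-1}f(x')$ has a value outside $Z_1$, and we apply Propositions \ref{p:density} and \ref{p:nilpotent}.
\end{proof}

\section{Split tori and root groups}\label{s:roots}

In this section $G$, $R$, $\Gb$ and $\Ga$ are as in \S\ref{s:general}.

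\subsection{Recollections on cocharacters}\label{ss:cocharacters}
For a cocharacter $\la$ of $G$, let $Z(\la)$ be its centralizer, and put $P(\la)=Z(\la)\ltimes U(\la)$. The multiplication map $U(-\la)\times P(\la)\to G$ is an open immersion. If $V\subset G$ is a split unipotent subgroup normalized by $\la$, put $U_V(\la)=V\cap U(\la)$ and $Z_V(\la)=V\cap Z(\la)$. Then
\begin{equation}\label{e:triangular}
U_V(-\la)\times Z_V(\la)\times U_V(\la)\longrightarrow V
\end{equation}
is an isomorphism of varieties, and the three factors are split. For these facts see \cite[\S2.1 and Appendix B]{cgp}. The next lemma is proved in \S\ref{ss:proof-cocharacters}.

\begin{lem}\label{l:cocharacters}
Let $V\subset G$ be a split unipotent subgroup normalized by $\la$.
\begin{enumerate}[$($a$)$]
\item There is a central series $V=V_0\supset\dots\supset V_s=1$ of $\la$-stable split subgroups with the following property. Either $\la$ acts trivially on $V_i/V_{i+1}$, or this quotient is a vector space on which $\la(x)$ acts as $x^n$ for some $n\neq0$.
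\item For all but finitely many $x\in k^\times$, every element of $\la(x)V(k)$ is conjugate under $V(k)$ to an element of $\la(x)Z_V(\la)(k)$.
\item The subgroup $H(\la)$ generated by $U(\la)(k)$ and $U(-\la)(k)$ is normal in $G(k)$.
\end{enumerate}
\end{lem}

\subsection{Recollections on roots}\label{ss:roots}
Fix a maximal split torus $S\supset T$, with centralizer $Z_S$ and normalizer $N_S$ in $G$. All maximal split tori are conjugate under $G(k)$. The nonzero weights of $S$ in the Lie algebra of $\Gb$ form a root system $\Phi$, possibly empty or nonreduced. Its Weyl group is $W=N_S(k)/Z_S(k)$.

For $\al\in\Phi$, fix a positive multiple $\al^\vee\in X_*(S)$ of the coroot. Let $G_\al$ be the centralizer in $G$ of the largest subtorus of $\Ker\al$, and put $U_{\pm\al}=G_\al\cap U(\pm\al^\vee)$. These are split unipotent groups with nontrivial image in $\Gb$. We use the following facts.
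\begin{enumerate}[({R}1)]
\item If $\la\in X_*(S)$ and $\langle\al,\la\rangle>0$, then $U_\al\subset U(\la)$. The image of $U(\la)(k)$ in $\Gb(k)$ is the product, in any order, of the images of the groups $U_\al(k)$, where $\al$ ranges over the nondivisible roots with $\langle\al,\la\rangle>0$.
\item If $\la_0\in X_*(S)$ is orthogonal to no root and $V=U(\la_0)R$, then $G(k)=V(k)N_S(k)V(k)$.
\item Every $u\in U_{-\al}(k)\setminus R(k)$ can be written as $u=u'nu''$, where $u',u''\in U_\al(k)$ and $n\in N_S(k)$ induces the reflection in $\al$.
\end{enumerate}
For $\Gb$ these statements belong to the Borel--Tits theory in \cite[Appendix C.2]{cgp}. The passage from $\Gb$ to $G$ is explained in \S\ref{ss:lifting}.

By (R1) and (R2), the subgroup generated by $R(k)$ and the $U_\al(k)$ is normal in $G(k)$ and contains $U(\la)(k)$ for all $\la\in X_*(S)$. Hence it equals $G(k)^+$.

In the situation of (R3), let $t=\al^\vee(x)$. Then $tnt^{-1}=t^2n$, so
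\begin{equation}\label{e:rank-one}
tut^{-1}\in U_\al(k)\,t^2n\,U_\al(k).
\end{equation}
Both $n$ and $t^2n$ therefore lie in the group generated by $U_{\pm\al}(k)$. It follows that
\[
A_\al:=\{\al^\vee(x^2):x\in k^\times\}\subset G(k)^+.
\]

\subsection{The idempotents of root groups}
\textbf{From now on we fix a character $\vp$ of $\Ga$}, with $\pi$, $M$, $K$ as in \S\ref{ss:traces}. For an algebraic subgroup $V$ with $V(k)\subset\Ga$, we abbreviate $e_{V(k)}$ to $e_V$.

\begin{lem}\label{l:mautner}
Let $\mu$ be a cocharacter with $A=\mu(k^\times)\subset\Ga$. Then $e_A\leq e_{H(\mu)}$.
\end{lem}

\begin{proof}
The projection $e=e_{U(\mu)}$ commutes with $\pi(A)$. By Lemma \ref{l:cocharacters}(b), for all but finitely many $x$ the function $\vp$ is constant on $\mu(x)U(\mu)(k)$. For such $x$, (E1) gives $\tr\bigl(\pi(\mu(x))(1-e)\bigr)=0$. Integrating against an invariant mean on $k^\times$, we get $\tr(e_A(1-e))=0$. Thus $e_A\leq e_{U(\mu)}$. The same holds for $-\mu$, and we conclude by (E2).
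\end{proof}

\begin{prop}\label{p:mackey}
Let $\al\in\Phi$. If $H(\al^\vee)\not\subset K$, then $e_{U_\al}=0$.
\end{prop}

\begin{proof}
By Lemma \ref{l:cocharacters}(c) and (E3), we have $e_{H(\al^\vee)}=0$. Lemma \ref{l:mautner} with $\mu=2\al^\vee$ then gives $e_{A_\al}=0$. Put $e_\pm=e_{U_{\pm\al}}$.

Solvable groups are amenable, so there is a mean $m$ on $U_{-\al}(k)$ that is invariant under left translations and under conjugation by $\al^\vee(k^\times)$. The subgroup $U_{-\al}(k)\cap R(k)$ has infinite index, so it has mean zero. Put $y(u)=e_+\pi(u)e_+$. By (E1),
\[
e_+e_-e_+=\int y(u)\,dm(u).
\]
For $u\notin R(k)$ and $t\in\al^\vee(k^\times)$, formula \eqref{e:rank-one} gives $y(tut^{-1})=\pi(t^2)y(u)$. Here we used that $\pi(t^2)$ commutes with $e_+$. Hence $e_+e_-e_+$ is unchanged under left multiplication by $\pi(A_\al)$. Since $e_{A_\al}=0$, it vanishes, and so $e_+e_-=0$.

Now let $u=u'nu''$ be as in (R3). The element $n\in\Ga$ conjugates $U_\al$ to $U_{-\al}$, so
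\[
e_+\pi(u)e_+=e_+\pi(n)e_+=e_+e_-\pi(n)=0.
\]
This is the Mackey condition. It shows that the projections $\pi(u)e_+\pi(u)^{-1}$ are mutually orthogonal when $u$ ranges over representatives of the infinitely many cosets of $U_{-\al}(k)\cap R(k)$. They all have the same trace, so $e_+=0$.
\end{proof}

Let $\De=\{\al\in\Phi:H(\al^\vee)\subset K\}$ and $\De'=\Phi\setminus\De$.

\begin{cor}\label{c:components}
The set $\De$ is a union of irreducible components of $\Phi$, so that $W=W_\De\times W_{\De'}$. If $\mu\in X_*(S)$ is not orthogonal to $\De'$, then $e_{U(\mu)}=0$.
\end{cor}

\begin{proof}
Let $\al\in\De$ and $\langle\be,\al^\vee\rangle\neq0$. By (R1), $U_\be(k)\subset H(\al^\vee)\subset K$. So $e_{U_\be}=1$, and $\be\in\De$ by Proposition \ref{p:mackey}. For the last assertion, note that $U(\mu)$ contains $U_\be$ for some $\be\in\De'$.
\end{proof}

\section{Proofs of main results}\label{s:proofs}

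To prove Theorem \ref{t:main}(a), we take $g\in\Ga$ with $\vp(g)\neq0$ and show that $g$ is central modulo $K$. In \S\ref{ss:bruhat} we move $g$ into $Z_S(k)R(k)$. In \S\S\ref{ss:one-sided}--\ref{ss:two-sided} we show that it commutes modulo $K$ with the split tori in $\Ga$. The radical is dealt with in \S\ref{ss:proof-a}.

\subsection{Reduction modulo the radical}\label{ss:bruhat}

\begin{lem}\label{l:bruhat}
Let $V$ be as in $(\mathrm{R}2)$. Let $g\in\Ga\cap V(k)nV(k)$, where $n\in N_S(k)$ has image $w\in W$. If $\vp(g)\neq0$, then $w\in W_\De$.
\end{lem}

\begin{proof}
Since $V(k)\subset\Ga$, we may conjugate and assume that $g=nv$ with $v\in V(k)$. Suppose that $w\notin W_\De$. Then there is $\al\in\De'$ such that, with $\la=2\al^\vee$, the cocharacter $\mu=w^{-1}\la-\la$ is nonzero. It lies in the rational span of the coroots of $\De'$, so it is not orthogonal to $\De'$. By Corollary \ref{c:components}, $e_{U(\mu)}=0$.

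The elements $g_x=\la(x)g\la(x)^{-1}$ are $\Ga$-conjugates of $g$, and
\[
g^{-1}g_x\in\mu(x)V(k).
\]
We claim that $\vp$ vanishes on $\mu(x)V(k)$ for all but finitely many $x$. By Lemma \ref{l:cocharacters}(b), it suffices to consider $b=\mu(x)v_0$ with $v_0\in Z_V(\mu)(k)$.

Apply the same lemma to the split unipotent group $V'=Z_V(\mu)\ltimes U(\mu)$, whose $k$-points lie in $\Ga$. For $u\in U(\mu)(k)$, it shows that $bu$ is $V'(k)$-conjugate to some $\mu(x)v_1$ with $v_1\in Z_V(\mu)(k)$. Projecting from $P(\mu)$ to $Z(\mu)$, we see that $\mu(x)v_1$ is conjugate to $b$ under $Z_V(\mu)(k)$. Thus $\vp(bu)=\vp(b)$ for all $u$. By (E1), $\vp(b)=\tr(\pi(b)e_{U(\mu)})=0$, which proves the claim.

It follows that $\vp(g_x^{-1}g_{x'})=\vp(g^{-1}g_{x'/x})=0$ unless $x'/x$ lies in a fixed finite set. We can find arbitrarily many elements of $k^\times$ whose pairwise ratios avoid this set. So \eqref{e:orthogonality} gives $\vp(g)=0$, a contradiction.
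\end{proof}

\begin{prop}\label{p:reduction}
If $\vp(g)\neq0$, then $g$ is congruent modulo $K$ to an element of $Z_S(k)R(k)$.
\end{prop}

\begin{proof}
Choose $\la_0$ and $V$ as in (R2), and call a root positive if it is positive on $\la_0$. For $\al\in\De$, the groups $U_{\pm\al}(k)$ lie in $K$. So by (R3) every element of $W_\De$ has a representative in $K$. By Lemma \ref{l:bruhat}, we may therefore change $g$ modulo $K$ and assume that $g\in Z_S(k)V(k)$.

Choose $\nu\in X_*(S)$ in the rational span of the coroots of $\De'$, such that $\nu$ is positive on the positive roots of $\De'$. Then $\nu$ is orthogonal to $\De$ and fixed by $W_\De$. By (R1) we can write $g=z\,u_1u_2\,r$, where $z\in Z_S(k)$ and $r\in R(k)$, the element $u_1$ is a product of elements of groups $U_\al(k)$ with $\al\in\De$, and $u_2\in U(\nu)(k)$. In particular $u_1\in K\cap Z(\nu)(k)$.

Now apply Lemma \ref{l:bruhat} to $g$ and $-\la_0$. It shows that the image of $g$ in $\Gb$ lies in the subgroup $P_{\Gb}(-\nu)$. Hence so does the image of $u_2$. Since $U_{\Gb}(\nu)\cap P_{\Gb}(-\nu)=1$, we get $u_2\in R(k)$. Thus $g$ is congruent modulo $K$ to $z\,u_2r\in Z_S(k)R(k)$.
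\end{proof}

\subsection{Contracted elements of the radical}\label{ss:one-sided}
Let $L\subset X_*(S)$ be the subgroup of all $\la$ with $\la(k^\times)\subset\Ga$. It contains $X_*(T)$ and the cocharacters $2\al^\vee$.

\begin{prop}\label{p:one-sided}
Let $\la\in L$ and $u\in U_R(\la)(k)$. If $u\notin K$, then $\vp(u)=0$.
\end{prop}

\begin{proof}
Embed $G$ in a general linear group so that $S$ is diagonal. The nonzero matrix entries of $u-1$ have weights that are positive on $\la$. We can choose generators $\la_1,\dots,\la_r$ of $L$ on which all these weights are positive: take $\la$ itself, and add a large multiple of $\la$ to each member of a finite generating set. Put $s(x)=\la_1(x_1)\cdots\la_r(x_r)$. Then
\[
u(x)=s(x)\,u\,s(x)^{-1}
\]
extends to a morphism $\bA^r\to R$, which equals $1$ on the coordinate hyperplanes.

Consider morphisms $h:\bA^m\to G$ with $h(0)=1$ and $h(k^m)\subset G(k)^+$. Every finite subset of $G(k)^+$ lies in the image of one, since we can multiply parametrizations of split unipotent subgroups. For each such $h$, the map
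\[
f(x,y)=h(y)u(x)h(y)^{-1}
\]
is a family in $R(k)$ with $f(0,0)=1$. If all the $x_i$ are nonzero, then $f(x,y)$ is $\Ga$-conjugate to $u$. So Theorem \ref{t:ergodic} gives $\vp(u)=\tr(e_{\La_h})$, where $\La_h$ is the group generated by the values of $f$.

The groups $\La_h$ form a directed system. Every element of $\Ga$ has the form $h(y)s(x)$ for some $h$, so their union is the normal closure $\La$ of $u$ in $\Ga$. By (E2) and (E3), $\vp(u)=\tr(e_\La)=0$.
\end{proof}

\subsection{Weights of both signs}\label{ss:two-sided}
If $\la$ acts on an element with weights of both signs, the orbit of that element is not a polynomial family. We take differences until the polynomial half disappears.

Fix a translation invariant mean $m$ on $k$; finite sets have mean zero. Consider pairs $(a,b)$ of maps to $\Ga$ defined on cofinite subsets of $k$. Call such a pair \emph{biased} if $\int\vp(a(x)b(x))\,dm(x)\neq0$.

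\begin{lem}\label{l:biased}
If $(a,b)$ is biased, then $(\partial_ha,\partial'_hb)$ is biased for infinitely many $h\in k$.
\end{lem}

\begin{proof}
Put $v(x)=\pi(a(x)b(x))$. Since $\tr$ is a trace,
\[
\tr\bigl(v(x)^*v(x+h)\bigr)=\vp\bigl(\partial_ha(x)\,\partial'_hb(x)\bigr).
\]
Suppose that the mean of this function is zero for all but finitely many $h$. Choose $t_1,\dots,t_r\in k$ whose pairwise differences avoid the exceptions. Then
\[
\Bigl\lvert\int\tr v(x)\,dm(x)\Bigr\rvert^2\leq\int\Bigl\lVert\frac1r\sum_{i=1}^rv(x+t_i)\Bigr\rVert_2^2\,dm(x)=\frac1r.
\]
As $r$ is arbitrary, $(a,b)$ is not biased.
\end{proof}

\begin{prop}\label{p:two-sided}
Let $\la\in L$, and let $g=g_-zg_+\in\Ga$, where $g_\pm\in U_R(\pm\la)(k)$ and $z\in Z(\la)(k)$. If $\vp(g)\neq0$, then $g_-,g_+\in K$.
\end{prop}

\begin{proof}
Replacing $(g,\la)$ by $(g^{-1},-\la)$ exchanges the roles of $g_-$ and $g_+$. So it suffices to derive a contradiction from $g_-\notin K$.

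Apply Lemma \ref{l:cocharacters}(a) to $V=U_R(-\la)$, and let $i$ be maximal with $g_-\in V_i(k)K$. Then $\la(x)$ acts on $V_i/V_{i+1}$ as $x^{-n}$ for some $n>0$. The abelian group
\[
Q=V_i(k)K/V_{i+1}(k)K
\]
is the quotient of the vector space $(V_i/V_{i+1})(k)$ by a subgroup stable under multiplication by $n$-th powers. The additive span $k'$ of the $n$-th powers in $k$ is a subfield, because $y^{-1}=y^{n-1}(y^{-1})^n$. Hence $Q$ is a $k'$-vector space. The image $\xi\in Q$ of $g_-$ is nonzero.

Put $a(x)=\la(x)g_-\la(x)^{-1}$ and $b(x)=\la(x)g_+\la(x)^{-1}$ for $x\in k^\times$. Then $b$ extends to a family in $R(k)$, and $a(x)$ has image $x^{-n}\xi$ in $Q$. The pair $(a,zb)$ is biased, because $\vp(a(x)zb(x))=\vp(g)$. Let $d\geq1$ be as in Lemma \ref{l:differences} for the family $b$.

We apply Lemma \ref{l:biased} $d$ times, with increments $h_1,\dots,h_d$ chosen as follows. Define rational functions by $\rho_0(x)=x^{-n}$ and $\rho_j(x)=\rho_{j-1}(x+h_j)-\rho_{j-1}(x)$. At each step infinitely many values of $h_j$ are allowed. We choose one that is not a difference of two poles of $\rho_{j-1}$, equal or distinct. Then every $\rho_j$ has a pole, and in particular $\rho_d\neq0$.

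The second member of the final pair is
\[
\partial'_{h_d}\cdots\partial'_{h_1}(zb)=z\,(\partial'_{h_d}\cdots\partial'_{h_1}b)\,z^{-1}=1.
\]
Hence the first member $a_d=\partial_{h_d}\cdots\partial_{h_1}a$ satisfies $\int\vp(a_d(x))\,dm(x)\neq0$. On the other hand, $a_d(x)\in U_R(-\la)(k)$ has image $\rho_d(x)\xi$ in $Q$, with $\rho_d(x)\in k'$. So $a_d(x)\notin K$ for all but finitely many $x$. For these $x$ we have $\vp(a_d(x))=0$ by Proposition \ref{p:one-sided}. This is the desired contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{t:main}(a)}\label{ss:proof-a}
Let $\vp(g)\neq0$, and let $C\subset\Ga$ be the subgroup of elements that commute with $g$ modulo $K$. By \eqref{e:projective-kernel}, we must show that $C=\Ga$.

Let $\la\in L$. By Proposition \ref{p:reduction} and \eqref{e:triangular}, the element $g$ is congruent modulo $K$ to a product $g_-zg_+$ as in Proposition \ref{p:two-sided}. By that proposition it is congruent to $z$. Hence $\la(k^\times)\subset C$.

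The same argument applies to all conjugates of $g$. So $C$ contains the normal closure $\Ga_1$ in $\Ga$ of the groups $\la(k^\times)$, $\la\in L$. Clearly $T(k)\subset\Ga_1$. Lemma \ref{l:cocharacters}(b), applied to $U_\al$ and $2\al^\vee$, shows that $U_\al(k)\subset\Ga_1$ for all $\al\in\Phi$. Therefore $\Ga=\Ga_1R(k)$.

It remains to show that $R(k)\subset C$. Choose an isomorphism of varieties $r:\bA^n\to R$ with $r(0)=1$. Then $f(x)=[g,r(x)]$ is a family in $R(k)$, and its values generate $\La=[g,R(k)]$. The element $gf(x)$ is conjugate to $g$, so Theorem \ref{t:ergodic} gives
\[
\vp(g)=\tr\bigl(\pi(g)e_\La\bigr).
\]
In particular $e_{\La K}=e_\La\neq0$. The group $\La K$ is normalized by $R(k)$ and by $C$, and hence by $\Ga$. By (E3) we get $\La\subset K$, as required. \qed

\subsection{Proof of Theorem \ref{t:main}(b)}\label{ss:proof-b}
If $\vp$ is a character, put $N=\{g:\abs{\vp(g)}=1\}$ and $\chi=\vp\rvert_N$. By \eqref{e:projective-kernel} this is a Heisenberg pair, and $\vp=\vp_{N,\chi}$ by part (a). Distinct pairs give distinct functions. It remains to show that every $\vp_{N,\chi}$ is extreme.

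\begin{lem}\label{l:finite-classes}
Let $Q$ be a quotient of $\Ga$. If $a\in Q$ has a finite conjugacy class, then this class is the coset $a[a,Q]$.
\end{lem}

\begin{proof}
The class is contained in the coset. Let $y\in\bC[Q]$ be the sum of its elements, and let $d\in[a,Q]$. Consider a character $\psi$ of $Q$, with representation $\pi_\psi$. It is also a character of $\Ga$. The operator $\pi_\psi(y)$ is a scalar, and this scalar is a multiple of $\psi(a)$. If $\psi(a)\neq0$, then $\pi_\psi(d)=1$ by part (a) and \eqref{e:projective-kernel}. In either case $\pi_\psi$ kills $w=y(1-d)$.

So $\psi(w^*w)=0$ for all characters $\psi$. By the Krein--Milman theorem the same holds for all traces on $Q$, including the delta function at $1$. Hence $w=0$, which means that the class is stable under right multiplication by $d$.
\end{proof}

Now let $(N,\chi)$ be a Heisenberg pair, and let $(\pi,M)$ be attached to the trace $\vp_{N,\chi}$. Put $Q=\Ga/\Ker\chi$; its center is $Z(Q)=N/\Ker\chi$. As $g$ ranges over representatives of $\Ga/N$, the $\pi(g)$ form an orthonormal basis of $L^2(M)$.

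Let $y$ lie in the center of $M$, and put $c(g)=\tr(y^*\pi(g))$. This is a class function. It satisfies $c(gn)=\chi(n)c(g)$ for $n\in N$, and $\abs{c}\in\ell^2(\Ga/N)$. Suppose that $c(g)\neq0$. Then the conjugates of $g$ lie in finitely many cosets of $N$, and two conjugates in the same coset are congruent modulo $\Ker\chi$. Thus the image $\bar g\in Q$ has a finite conjugacy class, which meets $\bar gZ(Q)$ only in $\bar g$. By Lemma \ref{l:finite-classes}, $D=[\bar g,Q]$ is a finite normal subgroup with $D\cap Z(Q)=1$.

Suppose that $D\neq1$. Choose a minimal nontrivial normal subgroup $D_0$ of $Q$ inside $D$, and an element $1\neq a\in D_0$. Since $a$ is not central, $[a,Q]=D_0$. By Lemma \ref{l:finite-classes}, the conjugacy class of $a$ is then $aD_0$. This coset contains $1$, which is absurd.

So $D=1$ and $g\in N$. Thus $c$ is supported on $N$, and $y$ is a scalar. Therefore $M$ is a factor, and $\vp_{N,\chi}$ is a character. \qed

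\subsection{Proof of Corollary \ref{c:measures}}\label{ss:proof-measures}
We have $(G\ltimes E)(k)^+=G(k)^+\ltimes E(k)$, so Theorem \ref{t:main} applies to $\Ga\ltimes E(k)$. Let $\nu$ be an ergodic invariant measure. Its Fourier transform $\widehat\nu$ is extreme among the normalized $\Ga$-invariant positive definite functions on $E(k)$. So the traces on $\Ga\ltimes E(k)$ that restrict to $\widehat\nu$ form a closed face of the set of all traces. This face is nonempty, since it contains the extension of $\widehat\nu$ by zero. Hence it contains a character.

By Theorem \ref{t:main}, $\widehat\nu$ is therefore a homomorphism from a $\Ga$-stable subgroup $E_0\subset E(k)$ to $\bT$, extended by zero. This means that $\nu$ is the Haar measure on a coset of $E_0^\perp$. \qed

\subsection{Proof of Corollary \ref{c:finite}}
Consider finite fields $F_i$ over $A$ with $\abs{F_i}\to\infty$, and irreducible representations $\pi_i$ of $\cG(F_i)$ with characters $\theta_i$. Fix a nonprincipal ultrafilter. The ultraproduct $k$ of the $F_i$ is an infinite perfect field, and $\cG(k)$ is the ultraproduct of the groups $\cG(F_i)$. The $\pi_i$ define a representation $\pi$ of $\cG(k)$ in the tracial ultraproduct of the corresponding matrix algebras.

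Suppose that an element $(y_i)$ of this algebra commutes with $\pi(\cG(k))$. Then
\[
\max_{\ga\in\cG(F_i)}\norm{y_i-\pi_i(\ga)y_i\pi_i(\ga)^{-1}}_2\longrightarrow0
\]
along the ultrafilter. Averaging over $\ga$ and using Schur's lemma, we see that $(y_i)$ is a scalar. So the limit of the functions $\theta_i/\theta_i(1)$ is a character of $\cG(k)$. By Remark \ref{r:scope}(2) and Theorem \ref{t:main}(a), its absolute values are $0$ and $1$.

Put $\delta=\min(\epsilon,1/10)$. The preceding argument shows that, once $\abs{F}$ is large enough, all the ratios $\abs{\theta(g)}/\theta(1)$ lie in $[0,\delta]\cup[1-\delta,1]$. Let $N$ be the set of $g$ for which the ratio is at least $1-\delta$.

The $\norm{\cdot}_2$-distance from the operator of $g$ to the unitary scalars is $(2-2\abs{\theta(g)}/\theta(1))^{1/2}$. So a product of two elements of $N$ has ratio at least $1-4\delta>\delta$. Hence $N$ is a normal subgroup. By Clifford's theorem, $\theta\rvert_N$ is a multiple of a sum of $t$ conjugate irreducible characters of some degree $d$. Then
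\[
\frac{1}{td^2}=\Av_{g\in N}\frac{\abs{\theta(g)}^2}{\theta(1)^2}\geq(1-\delta)^2>\frac12.
\]
Thus $t=d=1$, and $N$ acts by scalars. \qed

\appendix
\section*{Appendix}
\setcounter{section}{1}
\setcounter{subsection}{0}

Here we verify the assertions about algebraic groups that were used in \S\ref{s:roots}.

\subsection{Proof of Lemma \ref{l:cocharacters}}\label{ss:proof-cocharacters}
(a) The terms of the lower central series of $V$ are split and $\la$-stable. In characteristic $0$, the successive quotients are linear representations of $\bG_m$, and we refine the series by weight spaces.

In characteristic $p$, we first refine each quotient by its images under multiplication by powers of $p$. The new quotients are split, commutative and killed by $p$. By a theorem of Tits \cite[Thm.~B.4.3]{cgp}, each of them is the product of its fixed subgroup and a vector group with a linear action of $\bG_m$. We then refine by weight spaces.

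(b) Assume that $x^n\neq1$ for all the weights $n$ occurring in (a), and put $t=\la(x)$. We show by induction on $i$ that every element of $tV(k)$ is conjugate to some $tv_0v$ with $v_0\in Z_V(\la)(k)$ and $v\in V_i(k)$. This is clear for $i=0$.

Suppose that $\la$ acts trivially on $V_i/V_{i+1}$. Then $U_{V_i}(\pm\la)\subset V_{i+1}$, so \eqref{e:triangular} gives $V_i(k)=Z_{V_i}(\la)(k)V_{i+1}(k)$. We absorb the first factor of $v$ into $v_0$.

Suppose that $\la$ acts with weight $n\neq0$. Conjugation by $w\in V_i(k)$ changes the class $\bar v\in(V_i/V_{i+1})(k)$ to $\bar v+(1-x^{-n})\bar w$. We choose $w$ so that this is zero.

(c) The group $H(\la)$ is normalized by $Z(\la)(k)$. So it suffices to show that $G(k)$ is generated by $H(\la)$ and $Z(\la)(k)$. Let $\Omega=U(-\la)P(\la)$, and let $g\in G(k)$. Since $G$ is irreducible, $\Omega\cap g^{-1}\Omega$ is a nonempty open set. It is stable under right multiplication by $P(\la)$, so it meets $U(-\la)$ in a nonempty open subset. That subset has a $k$-point $u$, because $U(-\la)$ is an affine space and $k$ is infinite. Then $g\in\Omega(k)u^{-1}$, as required. \qed

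\subsection{Passage from $\Gb$ to $G$}\label{ss:lifting}
The homomorphism $G\to\Gb$ maps each of the groups $U(\la)$, $G_\al$, $U_\al$ and $Z_S$ onto its counterpart in $\Gb$ \cite[\S2.1]{cgp}. By \eqref{e:triangular} the kernels are split unipotent, so these maps are surjective on $k$-points.

The maximal split tori of $S\ltimes R$ are conjugate under $R(k)$. Hence $N_S(k)$ also maps onto its counterpart. The kernel $N_S(k)\cap R(k)$ centralizes $S$, so the two Weyl groups agree. This reduces (R1) and (R2) to the case of $\Gb$.

For (R3), lift a decomposition of the image of $u$ in $\Gb(k)$. We obtain $u=u_1n_0ru_2$, where $u_1,u_2\in U_\al(k)$, the element $n_0\in N_S(k)\cap G_\al(k)$ induces the reflection in $\al$, and $r\in(R\cap G_\al)(k)$. By \eqref{e:triangular}, we have $r=r_-r_0r_+$ with $r_\pm\in U_{\pm\al}(k)$ and $r_0\in Z_S(k)$. Therefore
\[
u=(u_1n_0r_-n_0^{-1})\cdot(n_0r_0)\cdot(r_+u_2),
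\]
which has the required form. \qed

\end{document}
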